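# The Minimax Risk of Functional Linear Regression with Mixed Predictors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A functional response is regressed on a functional covariate and on $p$ scalar covariates, of which $s$ are relevant. The covariate and response curves of $T$ subjects are recorded at $n_1$ and $n_2$ common points. We determine the minimax rate of the excess prediction risk for all values of $(T,p,s,n_1,n_2)$. Compared with the bound of Wang, Zhao, Yu and Willett (2022), the rate has no extra logarithmic factor, has smaller sparsity and discretization terms, and needs no condition on the correlations among the covariates. We also show that their correlation condition cannot be dropped for the group Lasso. For sparse models on sufficiently fine grids we then find the exact asymptotic minimax risk. It is the sum of a Pinsker term and a sparse term, even if the two kinds of covariates may be perfectly correlated.

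**Keywords:** Functional data, discretization, minimax risk, sharp constants, aggregation, reproducing kernel Hilbert space.

## 1. Introduction

Curves often have to be predicted from other curves together with a long list of scalar attributes. A fundraising path, for instance, may be forecast from its initial segment and from features of the campaign. For such problems Wang et al. (2022) studied the model

$$Y_t(u)=\int_0^1A^*(u,v)X_t(v)\,dv+\sum_{l=1}^p\beta_l^*(u)Z_{tl}+\epsilon_t(u),\qquad u\in[0,1].\tag{1}$$

The subjects $t=1,\dots,T$ are independent and identically distributed. The coefficients lie in balls of reproducing kernel Hilbert spaces (RKHS), and at most $s$ of the $\beta^*_l$ are non-zero. The curves $X_t$ and $Y_t$ are recorded on grids of $n_1$ and $n_2$ points.

Their main theorem assumes that the covariates are Gaussian, that $\mathrm{Cov}(Z)$ is well conditioned, that linear functionals of $X$ and of $Z$ have correlation at most $3/4$, and that $T\gtrsim s\log(p\vee T)$. It bounds the excess risk of a group Lasso estimator, with high probability, by

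$$C\log(T)\Big\{T^{-\frac{2r}{2r+1}}+\frac{s\log(p\vee T)}{T}+n^{-\alpha+1/2}\Big\}.\tag{2}$$

Here $n=n_1\wedge n_2$, $\alpha$ is a Sobolev index, and $r$ describes the decay of the relevant eigenvalues. They leave open the factor $\log T$, the optimal dependence on $n$, and the role of the constant $3/4$. This paper settles these three questions and then computes the leading constant of the minimax risk.

### 1.1 Literature review

For fully observed curves and no vector covariate, the rate $T^{-2r/(2r+1)}$ is due to Cai and Yuan (2012) for scalar responses, and to Lian (2015) and Sun et al. (2018) for functional responses. Apart from (2), the closest result on mixed predictors is that of Lv, He and Wang (2021). For a scalar response and a fully observed covariate they obtain $T^{-2r/(2r+1)}+s\log(2p)/T$, provided that $Z$ stays well conditioned after $X$ is projected out. Their lower bound involves $s\log(p/s)/T$.

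On discretization, Cai and Yuan (2011) found the term $n^{-2\alpha}$ in mean estimation on a common grid. Yan and Yao (2026) give minimax rates for functional regression when each curve is observed with error at its own random points. Cai and Li (2026) and Sphabmixay (2026) study discretized functional regression through trigonometric expansions. These works do not treat high-dimensional vector covariates.

In ordinary regression, the rate over the intersection of an $\ell_0$-ball and an $\ell_1$-ball was identified by Rigollet and Tsybakov (2011). Sharp constants are known for ellipsoids (Pinsker, 1980) and for sparse vectors under orthogonal or isotropic designs (Donoho and Johnstone, 1994; Su and Candès, 2016; Guo et al., 2024). These results do not say how the two constants combine when both components are present and correlated.

### 1.2 Main contributions

Let $\alpha_1$ be the smoothness of $X$ and $\alpha_2$ that of the coefficients. Put $L=\log(e+p/\sqrt T)$ and

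$$\delta_T=T^{-\frac{2r}{2r+1}},\qquad \psi=\min\Big\{\frac{s\log(ep/s)}T,\ \sqrt{\frac LT},\ 1\Big\},\qquad \zeta=n_1^{-2\alpha_1}+n_2^{-2\alpha_2}.$$

Firstly, the minimax rate is $\delta_T+\psi+\zeta$ (Theorem 2 and Proposition 4). This holds with no relation among $T,p,s,n_1,n_2$ and no condition on the correlations. The lower bound in $n_2$ is proved for Sobolev coefficient spaces.

Secondly, we find the worst-case rate of the group Lasso (Theorem 3 and Proposition 5). For well-conditioned $Z$, it is optimal under any fixed correlation bound below one. As the correlation tends to one, it deteriorates to $\sqrt{\log(2p)/T}$ even when $s=1$.

Thirdly, we determine the minimax risk up to a factor $1+o(1)$ (Theorem 6). The nonparametric and sparse risks add exactly, including at the phase transition where they have the same order. The main tool is an aggregation inequality for affine estimators with a common linear part (Lemma 7).

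Section 2 contains background, Section 3 the results, and Section 4 the remaining questions. Proofs are in the appendices.

### Notation

We write $\|\cdot\|$ for the norm of $L^2[0,1]$, $W^\alpha$ for the $L^2$-Sobolev space on $[0,1]$, and $\|\cdot\|_{\psi_1},\|\cdot\|_{\psi_2}$ for the usual Orlicz norms. Constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on the kernels and the fixed quantities of Section 3.2. A constant $C_\eta$ may also depend on $\eta$.

## 2. Background

### 2.1 RKHS and bivariate functions

Let $\mathcal H$ and $\mathcal H_\beta$ be the RKHS of continuous kernels $K$ and $K_\beta$ on $[0,1]$. Let $\mu$ and $\nu$ be the largest eigenvalues of the integral operators $L_K$ and $L_{K_\beta}$. Then $\|f\|^2\le\mu\|f\|_{\mathcal H}^2$ and $\|f\|^2\le\nu\|f\|^2_{\mathcal H_\beta}$.

Put $U=L_KX$, so that $\int aX=\langle a,U\rangle_{\mathcal H}$ for $a\in\mathcal H$. Let $\xi_1\ge\xi_2\ge\cdots$ be the eigenvalues of the covariance operator of $U$ on $\mathcal H$. They are also the eigenvalues of $L_K^{1/2}\Sigma_XL_K^{1/2}$, where $\Sigma_X$ is the covariance operator of $X$.

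If $A(u,v)=\sum_kf_k(u)e_k(v)$ with $(e_k)$ orthonormal in $\mathcal H$, its Hilbert–Schmidt norm is given by $\|A\|_F^2=\sum_k\|f_k\|^2_{\mathcal H}$. The parameter sets are those of Wang et al. (2022):

$$\mathcal C_A=\{A:\|A\|_F^2\le C_A\},\qquad \mathcal C_\beta=\Big\{\beta:\sum_{l}\|\beta_l\|_{\mathcal H_\beta}\le C_\beta\Big\}.$$

### 2.2 Sobolev functions on a grid

A *grid* is a set $0=u_0\le u_1<\dots<u_n=1$ with $w_j:=u_j-u_{j-1}\le C_d/n$. Observations are made at $u_1,\dots,u_n$. Let $\bar f$ equal $f(u_j)$ on $(u_{j-1},u_j]$, and put $\|f\|_n^2=\|\bar f\|^2=\sum_jw_jf(u_j)^2$. We use the following form of a standard sampling inequality.

**Lemma 1.** *Let $\alpha>1/2$ and $\eta\in(0,1)$. For $f\in W^\alpha$ we have $\|f-\bar f\|\le Cn^{-(\alpha\wedge1)}\|f\|_{W^\alpha}$. Moreover, with $\tau=C_\eta n^{-2\alpha}$,*
$$\|f\|^2\le(1+\eta)\big(\|f\|_n^2+\tau\|f\|^2_{W^\alpha}\big),\qquad \|f\|_n^2\le(1+\eta)\big(\|f\|^2+\tau\|f\|^2_{W^\alpha}\big).$$

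From now on $u_j$, $w_j$ and $\|\cdot\|_n$ refer to the response grid.

## 3. Main results

### 3.1 The constrained and penalized estimators

Let $\tilde X_t$ be the function of smallest $W^{\alpha_1}$-norm that agrees with $X_t$ on the covariate grid. Define

$$\mathcal L_\lambda(A,\beta)=\frac1T\sum_{t,j}w_j\Big\{Y_t(u_j)-\int_0^1A(u_j,v)\tilde X_t(v)\,dv-\beta(u_j)^\top Z_t\Big\}^2+\lambda\sum_l\|\beta_l\|_n .$$

The *group Lasso* minimizes $\mathcal L_\lambda$ over $\mathcal C_A\times\mathcal C_\beta$. It is the convex program of Wang et al. (2022), with interpolation in place of their Riemann sums. The *sparse least squares estimator* minimizes $\mathcal L_0$ over the pairs in $\mathcal C_A\times\mathcal C_\beta$ with at most $s$ non-zero $\beta_l$.

### 3.2 Model assumptions

Fix $r,\alpha_1,\alpha_2>1/2$, $\kappa\ge2$, $0<\sigma\le\bar\sigma$, and positive constants $C_A,C_\beta,C_\xi,C_X,C_d$. For $\vartheta=(a,b)\in\mathcal H\times\mathbb R^p$, write $|\vartheta|^2=\mathbb E(\int aX+b^\top Z)^2$.

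**Assumption 1 (Coefficient functions).** The spaces $\mathcal H,\mathcal H_\beta$ are non-zero and embed in $W^{\alpha_2}$. We have $A^*\in\mathcal C_A$ and $\beta^*\in\mathcal C_\beta$. At most $s$ of the $\beta_l^*$ are non-zero, where $1\le s\le p$.

**Assumption 2 (Covariates and noise).**

(a) The noise is independent of $(X,Z)$, and $\epsilon(u_j)\sim N(0,\sigma_j^2)$ with $\sigma_j\le\bar\sigma$ and $\sum_jw_j\sigma_j^2\le\sigma^2$.

(b) The covariates are centered, $\mathbb EZ_l^2\le1$ for all $l$, and $\xi_k\le C_\xi k^{-2r}$ for all $k$.

(c) $\|\int aX+b^\top Z\|_{\psi_2}\le\kappa|(a,b)|$ for all $(a,b)\in\mathcal H\times\mathbb R^p$.

**Assumption 3 (Sampling scheme).** The curves $X_t$ and $Y_t$ are observed on grids of $n_1$ and $n_2$ points, and $\big\|\|X\|_{W^{\alpha_1}}\big\|_{\psi_2}\le C_X$.

After rescaling $Z$, the hypotheses of (2) imply these assumptions with $\alpha_1=\alpha_2=\alpha$, $\kappa=5$ and $\sigma=\bar\sigma$. Here the joint covariance of $(X,Z)$ may be singular, so the coefficients need not be identifiable.

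The lower bounds use one more assumption. It says only that the hypotheses placed on $X$ in (2) can be met.

**Assumption 4 (Non-emptiness).** There is a centered Gaussian process $X^\circ$ with $\mathbb E\|X^\circ\|^2_{W^{\alpha_1}}<\infty$ whose eigenvalues satisfy $\xi_k\asymp k^{-2r}$.

### 3.3 Theoretical guarantees

The excess prediction risk of an estimator is

$$\mathcal E=\int_0^1\big|\big(\hat A(u,\cdot)-A^*(u,\cdot),\ \hat\beta(u)-\beta^*(u)\big)\big|^2du .$$

Let $\mathcal R=\inf\sup\mathbb E\,\mathcal E$, with the infimum over all estimators and the supremum over all distributions satisfying Assumptions 1–3. Let $\mathcal R_0\le\mathcal R$ be the minimax risk over the subclass in which $X$ is Gaussian, $Z\sim N(0,I_p)$ is independent of $X$, and $\xi_k\ge ck^{-2r}$ for a sufficiently small fixed $c$.

#### Upper bounds

**Theorem 2.** *Under Assumptions 1–3, for every $x\ge1$, the sparse least squares estimator satisfies*
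$$\mathcal E\le C\,(\delta_T+\psi+\zeta+x/T)$$
*with probability at least $1-Ce^{-x}$. In particular, $\mathcal R\le C(\delta_T+\psi+\zeta)$.*

Taking $x\asymp\log T$ gives the confidence level of Wang et al. (2022) at no cost, because $\log(T)/T\lesssim\delta_T$.

For the group Lasso, consider the condition
$$|(a,b)|^2\ge\gamma\|b\|_2^2\quad\text{for all }(a,b),\tag{3}$$
where $\gamma\in(0,1]$ may depend on $T$. If the correlation between linear functionals of $X$ and $Z$ is at most $\varrho$, then (3) holds with $\gamma=(1-\varrho^2)\lambda_{\min}(\mathrm{Cov}\,Z)$. Put
$$\lambda_0=C_\lambda\sqrt{T^{-1}\log\{ep/(s\wedge\sqrt T)\}},$$
where $C_\lambda$ is a sufficiently large constant.

**Theorem 3.** *Under Assumptions 1–3 and (3), for every $\lambda\ge\lambda_0$ and $x\ge1$, the group Lasso satisfies*
$$\mathcal E\le C\big(\delta_T+\min\{s\lambda^2/\gamma,\lambda\}+\zeta+x/T\big)$$
*with probability at least $1-Ce^{-x}$. For $\lambda=\lambda_0$ and $\gamma\asymp1$, it attains the bound of Theorem 2.*

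Tuning with $\log(ep/s)$ follows the treatment of the ordinary Lasso by Bellec, Lecué and Tsybakov (2018).

**Remark (The original estimator).** Theorem 3 also holds for the Riemann-sum estimator of Wang et al. (2022), with $n_1^{-2\alpha_1}$ replaced by $n_1^{-2(\alpha_1\wedge\alpha_2\wedge1)}$. Riemann sums are only first-order accurate, which is why we interpolate.

**Remark (Measurement errors).** Theorems 2 and 3 use normality only through the bound $\mathbb Ee^{z\epsilon(u_j)}\le e^{\bar\sigma^2z^2/2}$. They therefore cover responses with additional sub-Gaussian measurement errors.

#### Lower bounds

**Proposition 4.** *Under Assumption 4, for all $T,p,s$ and all grids,*
$$\mathcal R_0\ge c\,(\delta_T+\psi+n_1^{-2\alpha_1}).$$
*If $\mathcal H$ or $\mathcal H_\beta$ equals $W^{\alpha_2}$ up to equivalence of norms, then*
$$\mathcal R\asymp\mathcal R_0\asymp\delta_T+\psi+\zeta .$$

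In the latter case, $n_i\gtrsim(\delta_T+\psi)^{-1/(2\alpha_i)}$ for $i=1,2$ is necessary and sufficient for discretization to leave the rate unchanged.

The term $\psi$ cannot be replaced by $s\log(p)/T$, which appears in the lower bound stated by Wang et al. (2022). For $s=p\asymp T^{3/4}$, for example, this would contradict Theorem 2.

The next result shows that the dependence on $\gamma$ in Theorem 3 is exact. For related failures of the Lasso in ordinary regression, see Zhang, Wainwright and Jordan (2017).

**Proposition 5.** *Suppose that Assumption 4 holds and $\mathcal H\cap\mathcal H_\beta\ne\{0\}$. For all $\gamma,\lambda\in(0,1]$ there is a distribution satisfying Assumptions 1–3 and (3), with $Z\sim N(0,I_p)$, under which the group Lasso has*
$$\mathbb E\,\mathcal E\ge c\min\{s\lambda^2/\gamma,\lambda\}-C\zeta .$$

### 3.4 The exact minimax risk

Define
$$P_T=\big\{(2r+1)\mu C_AC_\xi\big\}^{\frac1{2r+1}}\Big\{\frac{r\sigma^2}{(r+1)T}\Big\}^{\frac{2r}{2r+1}},\qquad \psi_0=\frac{2\sigma^2s\log(ep/s)}T,\qquad \psi_1=\sigma C_\beta\sqrt{\frac{2\nu L}T}.$$

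**Theorem 6.** *Let $T\to\infty$, and let $p,s,n_1,n_2$ vary so that*

1. *$\log p=o(T)$;*
2. *either $p/(s\wedge\sqrt T)\to\infty$ or $s=o(T^{1/(2r+1)})$;*
3. *$\zeta=o(\delta_T+\psi)$.*

*Then $\mathcal R\le(1+o(1))\big(P_T+\min\{\psi_0,\psi_1\}\big)$.*

*Suppose also that Assumption 4 holds, and that $L_K$ and $L_{K_\beta}$ share a leading eigenfunction $g$ with $\|g\|=1$ and $\sigma\|g\|_\infty\le\bar\sigma$. Then*
$$\mathcal R\sim\mathcal R_0\sim P_T+\min\{\psi_0,\psi_1\}.$$

The condition on $g$ holds for every choice $K=K_\beta$ once $\bar\sigma$ is large enough. For the Sobolev norm $(\|f\|^2+\|f^{(\alpha)}\|^2)^{1/2}$ it holds with $g\equiv1$ and $\sigma=\bar\sigma$. Since $\mathcal R\sim\mathcal R_0$, independent covariates are asymptotically least favourable.

When $P_T\asymp\psi_0$, the triangle inequality for the two errors would leave a cross term as large as the risk itself. The following lemma avoids that term.

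**Lemma 7.** *Let $y\sim N(\theta,\sigma_0^2I_N)$, and let $\sigma_1>0$ satisfy $\sigma_1\ge\sigma_0$. Let $B$ be symmetric with eigenvalues in $[0,1)$, and let $\mathcal D\subset\mathbb R^N$ be finite and non-empty. There is an explicit estimator $\hat\theta$, depending only on $(y,\sigma_1,B,\mathcal D)$, such that*
$$\mathbb E\|\hat\theta-\theta\|_2^2\le\min_{m\in\mathcal D}\|(I-B)(\theta-m)\|_2^2+\sigma_0^2\operatorname{tr}B^2+2\sigma_1^2\log|\mathcal D| .$$

The first two terms are the smallest risk among the estimators $m+B(y-m)$. Exponential weighting gives inequalities of this kind with $4$ or $8$ in place of $2$ (Leung and Barron, 2006; Dalalyan and Salmon, 2012), which would not suffice here. Our estimator uses the Knothe–Rosenblatt map of a Gaussian mixture. Its analysis adapts the transport arguments of Talagrand (1996) and Cordero-Erausquin (2002).

## 4. Conclusion

The minimax rate in model (1) is $\delta_T+\psi+\zeta$, and for sparse models on fine grids the minimax risk is the sum of two explicit terms. Allowing correlation between the functional and vector covariates changes neither statement, although it does change the rate of the group Lasso.

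Some questions remain. The estimators that need no correlation condition search over supports, and we do not know whether a polynomial-time method can match them. Theorem 6 does not give the constant when the grid error is of leading order, or when $p\asymp s\wedge\sqrt T\gtrsim T^{1/(2r+1)}$. Its estimator also uses the constants that define the class.

# Appendices

Appendix A proves the upper bounds, using the deviation bounds of Appendix B. Appendix C proves the lower bounds. Appendix D proves Lemmas 1 and 7 and two elementary inequalities.

## A. Proofs of the upper bounds

Put $\tilde U_t=L_K\tilde X_t$. For $\vartheta=(a,b)$, let $F\vartheta\in\mathbb R^T$ have entries $\langle a,U_t\rangle_{\mathcal H}+b^\top Z_t$. Define $\tilde F\vartheta=\tilde{\mathbf U}a+\mathbf Zb$ in the same way with $\tilde U_t$. On $\mathbb R^T$ we use the inner product $\langle y,y'\rangle_T=y^\top y'/T$.

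There is a constant $R$ such that, for all $(A,\beta)\in\mathcal C_A\times\mathcal C_\beta$ and all $u$, the pair $(A(u,\cdot),\beta(u))$ lies in
$$\Theta=\{(a,b):\|a\|_{\mathcal H}\le R,\ \|b\|_1\le R\}.$$
Let $\Theta_s$ be the subset on which $b$ is $s$-sparse. Let $\Pi_D$ project $\mathcal H$ onto the first $D$ eigenvectors of $\mathrm{Cov}(U)$. Define
$$\Omega^2=\frac1T\sum_t\|U_t-\tilde U_t\|_{\mathcal H}^2,\qquad \Xi_D=\frac1T\sum_t\|\tilde U_t-\Pi_DU_t\|^2_{\mathcal H},\qquad V=\sup_{\vartheta\in\Theta-\Theta}\big|\|\tilde F\vartheta\|_T-|\vartheta|\big|.$$
Every column of $\mathbf Z$ has $\|\cdot\|_T$-norm at most $\bar z:=1+V/R$.

Write $\vartheta_j^*=(a_j^*,b_j^*)=(A^*(u_j,\cdot),\beta^*(u_j))$. The vector of responses at $u_j$ is
$$y_j=\tilde F\vartheta_j^*+\omega_j+\epsilon_j,\qquad \omega_j=(F-\tilde F)\vartheta_j^*,\qquad\|\omega_j\|_T\le R\Omega .$$
For an estimator in $\mathcal C_A\times\mathcal C_\beta$, let $\Delta_j=(a_j,b_j)$ be its error at $u_j$. Put
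$$M^2=\sum_jw_j\|\tilde F\Delta_j\|_T^2,\qquad\mathcal E_n=\sum_jw_j|\Delta_j|^2 .$$

For $(A,\beta)\in\mathcal C_A\times\mathcal C_\beta$, the curve $f(u)=\int A(u,v)X(v)dv+\beta(u)^\top Z$ satisfies
$$\mathbb E\|f\|^2_{W^{\alpha_2}}\le C\,\mathbb E\Big(\|A\|_F\|U\|_{\mathcal H}+\sum_l|Z_l|\|\beta_l\|_{\mathcal H_\beta}\Big)^2\le C.\tag{4}$$
Lemma 1 and the definition of $V$ therefore give
$$\mathcal E\le(1+\eta)\mathcal E_n+C_\eta\zeta,\qquad \mathcal E_n\le(1+\eta)\mathcal E+C_\eta\zeta,\qquad \sqrt{\mathcal E_n}\le M+V.\tag{5}$$
We also use the following inequalities, proved in Appendix D:
$$\min\{1,\log(2p)/T\}\lesssim\psi,\qquad \psi\asymp\min\{s\lambda_0^2,\lambda_0,1\}.\tag{6}$$

### A.1 Proofs of Theorems 2 and 3

Since $\mathcal E\le C$ always, (6) allows us to assume $x\le T$ and $\log(2p)\le T$. Take $D=\lceil T^{1/(2r+1)}\rceil$. All the bounds below hold with probability at least $1-Ce^{-x}$.

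**Step 1: the basic inequality.** By Lemma 8 and (6),
$$\Omega^2\le C\zeta,\qquad \Xi_D/D\le C(\delta_T+\zeta),\qquad V^2\le C(\psi+\zeta+x/T),\qquad\bar z\le C.$$
Comparing the objective at the estimator and at the truth gives
$$M^2\le2\sum_jw_j\langle\epsilon_j+\omega_j,\tilde F\Delta_j\rangle_T+\lambda\sum_l(\|\beta_l^*\|_n-\|\hat\beta_l\|_n),$$
where $\lambda=0$ for Theorem 2. The terms in $\omega_j$ contribute at most $M^2/4+4R^2\Omega^2$. Apply Lemma 9 to each $\epsilon_j$ with $\eta=1/16$, and write $\Gamma_j$ for the corresponding function $\Gamma$. Lemma 10(a), applied conditionally on the covariates, gives $\sum_jw_j\epsilon_j^\top Q\epsilon_j\le C(D+x)$. Hence
$$\tfrac12M^2\le C(\delta_T+\zeta+x/T)+2\sum_jw_j\Gamma_j(b_j)+\lambda\sum_l(\|\beta_l^*\|_n-\|\hat\beta_l\|_n).\tag{7}$$

**Step 2: Theorem 2.** Lemma 10(b) bounds $\sum_jw_j\Gamma_j(b_j)$ by $C\{s\log(ep/s)+x\}/T$. Next apply Lemma 10(c) with $\Lambda=L$ and $b^\circ=0$. Since $pe^{-L}\le\sqrt T$ and $\|b_j\|_1\le2R$, it bounds the same sum by $C(\sqrt{L/T}+x/T)$. Also $M\le\sqrt{\mathcal E_n}+V\le C$. Thus
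$$M^2+\mathcal E_n\le C(\delta_T+\psi+\zeta+x/T),\tag{8}$$
and (5) finishes the proof. Integration over $x$ gives the bound in expectation.

The proof of (8) applies equally to least squares over $\Theta_s$ at a single point $u_j$, which receives weight one. We use this in Appendix A.2.

**Step 3: Theorem 3.** Apply Lemma 10(c) with $\Lambda=\log\{ep/(s\wedge\sqrt T)\}$ and $b^\circ=0$. We have $pe^{-\Lambda}/T\le\psi$ and $\sum_jw_j\|b_j\|_1\le\sum_l\|\hat\beta_l-\beta_l^*\|_n$. For $C_\lambda$ large it follows that
$$\sum_jw_j\Gamma_j(b_j)\le C(\psi+x/T)+\frac\lambda4\sum_l\|\hat\beta_l-\beta_l^*\|_n .$$
Let $S$ be the support of $\beta^*$. The coordinates outside $S$ make a non-positive contribution to (7), so
$$M^2\le C(\delta_T+\psi+\zeta+x/T)+3\lambda\sum_{l\in S}\|\hat\beta_l-\beta_l^*\|_n .$$
The last sum is at most $C$. By (3) it is also at most $\sqrt{s\mathcal E_n/\gamma}\le\sqrt{s/\gamma}\,(M+V)$. Young's inequality, (5) and (6) complete the proof. ∎

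For the Riemann-sum estimator, $\langle a,\tilde U\rangle_{\mathcal H}=(1+1/n_1)\int\bar a\bar X$, where the step functions are formed on the covariate grid. Lemma 1 gives $\|U-\tilde U\|_{\mathcal H}\le Cn_1^{-(\alpha_1\wedge\alpha_2\wedge1)}\|X\|_{W^{\alpha_1}}$, and a bound of this form is the only property of $\tilde U$ that we use. The response weights of that estimator are $(1+1/n_2)w_j$, which changes $\lambda$ by a bounded factor. This proves the first remark after Theorem 3.

### A.2 Proof of the upper bound in Theorem 6

By passing to subsequences, we may assume that $\psi_1\le\psi_0$ for all $T$ or that $\psi_0<\psi_1$ for all $T$. Fix a small $\eta>0$. We let $T\to\infty$ and then $\eta\to0$. All $o(\cdot)$ terms are uniform over the class and over $j$. Note that $\zeta\to0$, so $n_2\to\infty$.

#### Case I: $\psi_1\le\psi_0$

Here $L\to\infty$. Otherwise $p=O(\sqrt T)$ along a subsequence, and either alternative in condition 2 would give $\psi_0=o(T^{-1/2})=o(\psi_1)$. Consequently $\delta_T$, $T^{-1/2}$, $\zeta$ and $\mathbb EV^2$ are all $o(\psi_1)$. For the last of these we use Lemma 8 and $\log(2p)\le L+\log(2\sqrt T)$.

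Minimize $\mathcal L_0$ over the convex set $\mathcal C_A\times\mathcal C_\beta$. The first-order condition gives
$$M^2\le\sum_jw_j\langle\epsilon_j+\omega_j,\tilde F\Delta_j\rangle_T .$$
Apply Lemma 9 with $D=\lceil T^{1/(2r+1)}\rceil$. Then apply Lemma 10(c) with $\Lambda=L$, $b^\circ=b_j^*$ and noise level $\sigma_j$. We obtain
$$(1-3\eta)\mathbb EM^2\le C_\eta(\delta_T+\zeta+T^{-1/2})+\sqrt{2L/T}\ \mathbb E\Big[\bar z\sum_jw_j\sigma_j\|\hat\beta(u_j)\|_1\Big].$$
By the Cauchy–Schwarz inequality and Lemma 1, the last sum is at most
$$\sigma\sum_l\|\hat\beta_l\|_n\le(1+o(1))\sigma\sqrt\nu\,C_\beta .$$
Since $\mathbb E\bar z\to1$, (5) yields $\mathbb E\,\mathcal E\le(1+C\eta+o(1))\psi_1$.

#### Case II: $\psi_0<\psi_1$

Put $\Psi=\delta_T+s\log(ep/s)/T$. Then $\Psi\asymp P_T+\psi_0\to0$ and $\zeta=o(\Psi)$.

We also have $s/T=o(\Psi)$. This is clear if $s=o(T^{1/(2r+1)})$ or $p/s\to\infty$. If instead $p/s$ stayed bounded while $p/\sqrt T\to\infty$, then $\psi_0\gtrsim p/T$ would exceed $\psi_1$.

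Define
$$d=\Big\{\frac{(r+1)(2r+1)\mu C_AC_\xi T}{r\sigma^2}\Big\}^{\frac1{2r+1}},\qquad\xi_*=C_\xi d^{-2r},\qquad c_r=\int_0^1(1-z^r)^2dz=\frac{2r^2}{(r+1)(2r+1)} .$$
Direct calculation gives
$$\xi_*\mu C_A+\frac{\sigma^2c_rd}T=\frac{r\sigma^2d}{(r+1)T}=P_T .\tag{9}$$
We estimate each $\vartheta^*_j$ separately and then smooth over $j$.

**Step 1: localization.** Let $\check\vartheta_j$ be the least squares estimator over $\Theta_s$ at $u_j$, computed from the first $\lceil\eta T\rceil$ subjects. Let $\hat\sigma_j$ be its root mean squared residual plus $\eta$. From now on $F,\tilde F,y_j,\Omega,\Xi_D,V$ refer to the remaining $N$ subjects. Put $\rho^2=C_1\Psi/\eta$ with $C_1$ large, and
$$\Theta_j^{\rm loc}=\{\vartheta\in\Theta_s:\|\tilde F(\vartheta-\check\vartheta_j)\|_N\le\rho\}.$$

Let $D=\lceil d\log T\rceil$. Apply (8), Lemma 8 and (12) with $x=T\Psi\ge T^{1/(2r+1)}$, and a chi-square tail bound to the noise in the first subsample. They give an event $\mathcal G$ with $\mathbb P(\mathcal G^c)=o(\Psi)$ on which, for large $T$,

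- $|\check\vartheta_j-\vartheta_j^*|\le\rho/2$ and $\sigma_j\le\hat\sigma_j\le\sigma_j+2\eta$;
- $V\le\rho/2$, $\Omega^2\le C\zeta$ and $\Xi_D\le C(D^{1-2r}+\zeta)$;
- $\|F(\Pi_Da,0)\|_N\le(1+o(1))|(\Pi_Da,0)|$ for all $a$.

For the last item, (12) is applied to a unit ball of dimension at most $D=o(T)$. The event $\mathcal G$ does not involve the noise of the second subsample. On $\mathcal G$ we have $\vartheta_j^*\in\Theta_j^{\rm loc}$, and every $\vartheta\in\Theta_j^{\rm loc}$ satisfies $|\vartheta-\vartheta_j^*|\le3\rho$.

**Step 2: the linear part.** Let $q(z)=(1-\sqrt{\xi_*}/z)_+$, with $q(0)=0$. Let $B=q\big((\tilde{\mathbf U}\tilde{\mathbf U}^*/N)^{1/2}\big)$, which is Pinsker's filter for the empirical design. By the singular value decomposition,
$$\|(I-B)\tilde{\mathbf U}a\|_N^2\le\xi_*\|a\|^2_{\mathcal H}.\tag{10}$$

On $\mathcal G$, the min-max principle shows that the $k$th singular value of $a\mapsto N^{-1/2}F(\Pi_Da,0)$ is at most $(1+o(1))\sqrt{C_\xi}\,k^{-r}$. By Mirsky's inequality, these singular values differ from those of $N^{-1/2}\tilde{\mathbf U}$ by at most $\sqrt{\Xi_D}$ in $\ell_2$. The function $q$ is non-decreasing and $\xi_*^{-1/2}$-Lipschitz, so
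$$\sqrt{\operatorname{tr}B^2}\le\sqrt{(1+o(1))c_rd}+\sqrt{\Xi_D/\xi_*}.$$
Now $\Xi_D/\xi_*\le Cd(\log T)^{1-2r}+CT\zeta=o(T\Psi)$. Hence $\operatorname{tr}B^2\le c_rd+o(T\Psi)$ on $\mathcal G$.

**Step 3: aggregation.** Consider the set $\{(I-B)\mathbf Zb:(a,b)\in\Theta_j^{\rm loc}\}$. It lies in a union of $\binom ps$ subspaces of dimension at most $s$. By (10), it also lies in a ball of radius $\rho+R\sqrt{\xi_*}\le C_\eta\sqrt\Psi$. A volume argument gives a finite set $\mathcal D$ such that $(I-B)\mathcal D$ is an $\eta\sqrt\Psi$-net of it in $\|\cdot\|_N$, and
$$\log|\mathcal D|\le s\log(ep/s)+C_\eta s=s\log(ep/s)+o(T\Psi).$$

Condition on the first subsample and on all covariates. Apply Lemma 7 to $y_j$, whose mean is $\theta=F\vartheta_j^*$, with $\sigma_1=\hat\sigma_j$. On $\mathcal G$, (10) shows that some $m\in\mathcal D$ satisfies
$$\|(I-B)(\theta-m)\|_N\le\sqrt{\xi_*}\|a_j^*\|_{\mathcal H}+\eta\sqrt\Psi+R\Omega .$$
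Therefore, for large $T$,
$$\mathbb E\big[\|\hat\theta-\theta\|_N^2\mathbf 1_{\mathcal G}\big]\le\xi_*\|a_j^*\|^2_{\mathcal H}+\sigma_j^2\,\frac{c_rd+2s\log(ep/s)}T+C\eta\Psi .\tag{11}$$

**Step 4: the population risk.** Let $\hat\vartheta_j=(\hat a_j,\hat b_j)$ minimize $\|\tilde F\vartheta-\hat\theta\|_N$ over the convex hull of $\Theta_j^{\rm loc}$. The image of this hull under $\tilde F$ is compact and convex, and projection onto it is a contraction. Hence, on $\mathcal G$,
$$|\hat\vartheta_j-\vartheta_j^*|\le\|\hat\theta-\theta\|_N+3R\Omega+V_j .$$
Here $V_j$ is the supremum of $\big|\|F\vartheta\|_N-|\vartheta|\big|$ over the convex hull of the deterministic set
$$\mathcal V_j=\{\vartheta-\vartheta_j^*:\vartheta\in\Theta_s,\ |\vartheta-\vartheta_j^*|\le3\rho\}.$$

To bound the Gaussian width of $\mathcal V_j$, split each $(a,b)\in\mathcal V_j$ as $(\Pi_{\lceil d\rceil}a,b)+(a-\Pi_{\lceil d\rceil}a,0)$. The first part has norm $|\cdot|$ at most $3\rho+2R\sqrt{\xi_*}$, and lies in one of $\binom ps$ subspaces of dimension at most $\lceil d\rceil+2s$. It contributes at most $C_\eta\sqrt\Psi\sqrt{T\Psi}$. The second part contributes at most $2R(\sum_k\xi_k)^{1/2}\le C$.

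Taking the convex hull does not change the width. So (12) gives $\mathbb EV_j^2\le C_\eta(\Psi^2+1/T)=o(\Psi)$. Off $\mathcal G$ the loss is bounded, because $\hat\vartheta_j\in\Theta$. Thus $\mathbb E|\hat\vartheta_j-\vartheta_j^*|^2$ is at most the right side of (11) plus $o(\Psi)$.

Write $A^*=\sum_kf_k\otimes e_k$ as in Section 2.1. By Lemma 1,
$$\sum_jw_j\|a_j^*\|_{\mathcal H}^2=\sum_k\|f_k\|_n^2\le(\mu+o(1))C_A .$$
Together with (9) and Assumption 2(a), this gives, for large $T$,
$$\sum_jw_j\,\mathbb E|\hat\vartheta_j-\vartheta_j^*|^2\le P_T+\psi_0+C\eta\Psi .$$

**Step 5: smoothing.** Let $\tau=C_\eta n_2^{-2\alpha_2}$ be as in Lemma 1, and put $[f]^2=\|f\|_n^2+\tau\|f\|^2_{W^{\alpha_2}}$. For a vector $z$ of grid values, let $\mathcal Sz$ minimize $\|z-f\|_n^2+\tau\|f\|^2_{W^{\alpha_2}}$ over $f$. The map $\mathcal S$ is linear.

For $f\in W^{\alpha_2}$ and $h=\mathcal Sz-f$, the normal equations give $[h]^2=\langle z-f,h\rangle_n-\tau\langle f,h\rangle_{W^{\alpha_2}}$. By Lemma 1 and the Cauchy–Schwarz inequality,
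$$\|\mathcal Sz-f\|^2\le(1+\eta)[h]^2\le(1+\eta)\big(\|z-f\|_n^2+\tau\|f\|^2_{W^{\alpha_2}}\big).$$
Define $\hat A(\cdot,v)=\mathcal S(\hat a_j(v))_j$ and $\hat\beta_l=\mathcal S(\hat b_{jl})_j$. For a new subject, apply the last display with $z_j=\int\hat a_jX+\hat b_j^\top Z$ and with $f$ the true regression curve. By (4),
$$\mathbb E\,\mathcal E\le(1+\eta)(P_T+\psi_0+C\eta\Psi)+C_\eta\zeta .$$
This completes the proof. ∎

## B. Deviation bounds

We use the matrix deviation inequality of Liaw et al. (2017) in the following form. Let $\mathcal V\ni0$ be a deterministic set of pairs. Let $w(\mathcal V)$ be the expected supremum over $\mathcal V$ of the centered Gaussian process with the same covariance as $\int aX+b^\top Z$. Under Assumption 2(c), with probability at least $1-2e^{-x}$,
$$\sup_{\vartheta\in\mathcal V}\big|\|F\vartheta\|_T-|\vartheta|\big|\le\frac{C\kappa^2}{\sqrt T}\Big\{w(\mathcal V)+\sqrt x\sup_{\vartheta\in\mathcal V}|\vartheta|\Big\}.\tag{12}$$
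The original statement concerns isotropic sub-Gaussian rows in finite dimension. It gives (12) after whitening the span of a finite subset of $\mathcal V$ and passing to the limit.

**Lemma 8.** *For $x,D\ge1$, with probability at least $1-4e^{-x}$,*
$$\Omega^2\le C\zeta\Big(1+\frac xT\Big),\qquad\Xi_D\le C(D^{1-2r}+\zeta)\Big(1+\frac xT\Big),\qquad V^2\le C\Big\{\zeta+\frac{\log(2p)+x}T\Big\}.$$

*Proof.* The function $X-\tilde X$ is the orthogonal projection of $X$, in $W^{\alpha_1}$, onto the functions that vanish on the grid. Lemma 1 therefore gives
$$\|U-\tilde U\|_{\mathcal H}\le\sqrt\mu\,\|X-\tilde X\|\le Cn_1^{-\alpha_1}\|X\|_{W^{\alpha_1}} .$$
So $\|U-\tilde U\|^2_{\mathcal H}$ has $\psi_1$-norm at most $C\zeta$. By Assumption 2(c) and the triangle inequality, $\|U-\Pi_DU\|^2_{\mathcal H}$ has $\psi_1$-norm at most $\kappa^2\sum_{k>D}\xi_k\le CD^{1-2r}$. The exponential Markov inequality gives the first two bounds.

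The third follows from (12), since $w(\Theta-\Theta)\le C\sqrt{\log(2p)}$ and $\|(F-\tilde F)\vartheta\|_T\le2R\Omega$ on $\Theta-\Theta$. ∎

The next lemma is deterministic. It separates the functional covariate from the vector covariate, whatever their correlation.

**Lemma 9.** *There are an orthogonal projection $P$ and a matrix $0\preceq Q\preceq I$, depending only on $D$ and the covariates, with $\operatorname{tr}Q\le3D$ and the following property. For $\epsilon\in\mathbb R^T$ and $\eta\in(0,1)$, put*
$$\mathbf Z'=(I-P)\mathbf Z,\qquad\Gamma(b)=\langle\epsilon,\mathbf Z'b\rangle_T-\eta\|\mathbf Z'b\|_T^2 .$$
*Then every $\Delta=(a,b)$ with $\|a\|_{\mathcal H}\le2R$ satisfies*
$$\langle\epsilon,\tilde F\Delta\rangle_T\le2\eta\|\tilde F\Delta\|_T^2+\frac C\eta\Big(\frac{\epsilon^\top Q\epsilon}T+\frac{\Xi_D}D\Big)+\Gamma(b).$$

*Proof.* Let $P$ project onto the first $(2D)\wedge T$ eigenvectors of $\tilde{\mathbf U}\tilde{\mathbf U}^*/T$, and put $\mathbf U'=(I-P)\tilde{\mathbf U}$. By the Eckart–Young theorem, the eigenvalues beyond the $D$th sum to at most $\Xi_D$. Hence $\mathbf U'\mathbf U'^*/T$ has trace at most $\Xi_D$ and norm at most $\Xi_D/D$. Take $Q=P+D\,\mathbf U'\mathbf U'^*/(T\Xi_D)$, or $Q=P$ if $\Xi_D=0$.

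Write $f=\tilde F\Delta=Pf+\mathbf U'a+\mathbf Z'b$. Then
$$\langle\epsilon,Pf\rangle_T\le\eta\|Pf\|_T^2+\frac{\epsilon^\top Q\epsilon}{4\eta T},\qquad\langle\epsilon,\mathbf U'a\rangle_T\le R\Big(\frac{\epsilon^\top Q\epsilon}T+\frac{\Xi_D}D\Big),$$
$$\langle\epsilon,\mathbf Z'b\rangle_T=\Gamma(b)+\eta\|(I-P)f-\mathbf U'a\|_T^2\le\Gamma(b)+2\eta\|(I-P)f\|_T^2+8\eta R^2\Xi_D/D .$$
Adding these three bounds proves the lemma. ∎

For a random variable $H$, write $H\prec(m,\tau)$ if $\mathbb Ee^{(H-m)/\tau}\le1$. This implies $\mathbb EH\le m$ and $\mathbb P(H>m+\tau x)\le e^{-x}$. By convexity it is preserved under weighted averages of arbitrarily dependent variables. We may therefore apply the next lemma at each $u_j$ and average over $j$.

**Lemma 10.** *Fix the covariates. Let $\epsilon$ have independent coordinates with $\mathbb Ee^{z\epsilon_t}\le e^{\sigma_0^2z^2/2}$, and put $\tau=\sigma_0^2/(2\eta T)$.*

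*(a) If $0\preceq Q\preceq I$, then $\epsilon^\top Q\epsilon\prec(2\sigma_0^2\operatorname{tr}Q,\ 4\sigma_0^2)$.*

*(b) If $b^\circ$ is $s$-sparse, then $\sup\{\Gamma(b):\|b+b^\circ\|_0\le s\}\prec(4\tau s\log(ep/s),\ 2\tau)$.*

*(c) For every $b^\circ\in\mathbb R^p$ and $\Lambda\ge1$,*
$$\sup_b\Big\{\Gamma(b)-\sigma_0\bar z\sqrt{2\Lambda/T}\,\|b+b^\circ\|_1\Big\}\prec(4\tau pe^{-\Lambda},\ \tau).$$

When $\sigma_0=0$, all three variables are non-positive and no bound is needed.

*Proof.* (a) As in Hsu, Kakade and Zhang (2012), introduce an independent standard Gaussian vector $G$. Then
$$\mathbb Ee^{\epsilon^\top Q\epsilon/(4\sigma_0^2)}=\mathbb Ee^{\epsilon^\top Q^{1/2}G/(\sqrt2\sigma_0)}\le\mathbb Ee^{G^\top QG/4}\le e^{\operatorname{tr}Q/2}.$$

(b) The supremum is at most $\max_J\epsilon^\top P_J\epsilon/(4\eta T)$, taken over $\binom ps$ projections of rank at most $2s$. Apply (a) and $\binom pse^s\le(ep/s)^{2s}$.

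(c) We use a Poisson version of Maurey's argument. For each fixed $b$ we have $\mathbb Ee^{\Gamma(b)/\tau}\le1$. Put $h=\sqrt{\tau\Lambda/\eta}\,/\bar z$ and
$$H=\sup_{k\in\mathbb Z^p}\{\Gamma(hk-b^\circ)-\tau\Lambda\|k\|_1\}.$$
Then $\mathbb Ee^{H/\tau}\le\sum_ke^{-\Lambda\|k\|_1}\le\exp(4pe^{-\Lambda})$.

Given $b$, put $b'=b+b^\circ$. Let the $k_l$ be independent, with $k_l$ equal to $\operatorname{sign}(b'_l)$ times a Poisson variable of mean $|b'_l|/h$. Then $hk_l$ has mean $b_l'$ and variance $h|b_l'|$. Averaging over $k$ with $\epsilon$ fixed gives
$$H\ge\Gamma(b)-(\eta h\bar z^2+\tau\Lambda/h)\|b'\|_1=\Gamma(b)-\sigma_0\bar z\sqrt{2\Lambda/T}\,\|b'\|_1 .\qquad∎$$

## C. Proofs of the lower bounds

### C.1 A scalar submodel and two priors

**The design.** Let $(\xi_k,e_k)$ be the eigenpairs in $\mathcal H$ associated with the process $X^\circ$ of Assumption 4. Put $x_k=\xi_k^{-1}\mathbb E[X^\circ\int e_kX^\circ]$. Then $L_Kx_k=e_k$, so $\int e_ix_k=\mathbf 1\{i=k\}$. Bessel's inequality gives
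$$\sum_k\xi_k\|x_k\|^2_{W^{\alpha_1}}\le\mathbb E\|X^\circ\|^2_{W^{\alpha_1}}<\infty .$$
With independent standard normal variables $G_k$, define
$$X=\sum_k\sqrt{\xi_k^\circ}\,G_kx_k,\qquad\xi^\circ_k=\begin{cases}c_0k^{-2r},&k<k_0,\\ C_\xi k^{-2r},&k\ge k_0.\end{cases}\tag{13}$$
Choose $k_0$ large and $c_0\le C_\xi$ small, so that $\mathbb E\|X\|^2_{W^{\alpha_1}}\le C_X^2/4$. Since $X$ is Gaussian, Assumption 3 holds. Its ordered eigenvalues lie between $c_0k^{-2r}$ and $C_\xi k^{-2r}$. Let $Z\sim N(0,I_p)$ be independent of $X$.

**The submodel.** For a function $g$ with $\|g\|=1$ and a standard normal variable $\varepsilon$, take
$$A^*=g\otimes\sum_k\theta_ke_k/\sqrt{\xi_k^\circ},\qquad\beta_l^*=b_lg,\qquad\epsilon=\sigma'\varepsilon g .$$
Then $Y=yg$, where
$$y=\sum_k\theta_kG_k+b^\top Z+\sigma'\varepsilon .$$
The data are functions of $T$ copies of $(y,G,Z)$. The norm constraints become
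$$\sum_k\theta_k^2/\xi_k^\circ\le C_A/\|g\|_{\mathcal H}^2,\qquad\|b\|_1\le R_1:=C_\beta/\|g\|_{\mathcal H_\beta}.$$
Projecting the predicted curve onto $g$ shows that $\mathcal E\ge\|\hat\theta-\theta\|_2^2+\|\hat b-b\|_2^2$, where $\hat\theta_k=\sqrt{\xi_k^\circ}\iint g(u)\hat A(u,v)x_k(v)\,du\,dv$ and $\hat b_l=\int g\hat\beta_l$.

We use product priors. The Bayes risk is a sum over the factors, and each summand can only decrease when all other factors are revealed.

**Pinsker's prior.** Let $d$ and $P_T$ be as in (9), with $\mu$ replaced by $\|g\|_{\mathcal H}^{-2}$ and $\sigma$ by $\sigma'$. Put $d'=(1-\eta)d$. For $k_0\le k\le d'$, let
$$\theta_k\sim N(0,t_k^2),\qquad t_k^2=\frac{\sigma'^2}T\{(d'/k)^r-1\},$$
and set the other coordinates to zero. When all other parameters are known, the posterior variance of $\theta_k$ is $(t_k^{-2}+\chi_T^2/\sigma'^2)^{-1}$. By Jensen's inequality, the Bayes risk for $\theta$ is at least
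$$\frac{\sigma'^2}T\sum_{k_0\le k\le d'}\{1-(k/d')^r\}=(1-\eta+o(1))P_T .\tag{14}$$

The numbers $t_k^2/\xi^\circ_k$ are $O(1/d)$, and their sum tends to $(1-\eta)^{2r+1}C_A/\|g\|^2_{\mathcal H}$. By Bernstein's inequality, the prior violates the constraint with probability at most $e^{-c_\eta d}$. We may project any estimator onto the closed convex hull of the parameter set, after which its loss has bounded second moment. The violation therefore costs $O(e^{-c_\eta d/2})=o(\delta_T)$.

**The block prior.** We use the independent-block prior familiar from sparse estimation (see Su and Candès, 2016). Form $k\le s$ blocks of $m=\lfloor p/k\rfloor\ge2$ coordinates. In each block, set one uniformly chosen coordinate $J$ to $h$ and the others to zero. Suppose that
$$kh\le R_1,\qquad h^2\le2(1-\eta)\sigma'^2\log(m)/T .$$
We claim that the Bayes risk for $b$ is at least
$$kh^2\Big(1-\frac8{\eta^2\log m}-2m^{-\eta/4}\Big).\tag{15}$$

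After the other factors are revealed, one block gives the observations $y_t=hZ_{tJ}+\sigma'\varepsilon_t$. If $\pi$ is the posterior of $J$, the Bayes risk of the block is $h^2(1-\mathbb E\pi_J)$. Let $\ell_i$ be the likelihood ratio of $\{J=i\}$ against the law under which $y_t\sim N(0,\sigma'^2+h^2)$ is independent of $Z_t$. Then $\pi_J=\ell_J/\sum_i\ell_i$, and
$$\log\ell_J=\frac12\sum_t\Big\{\log\Big(1+\frac{h^2}{\sigma'^2}\Big)+\frac{y_t^2}{\sigma'^2+h^2}-\varepsilon_t^2\Big\}.$$
This has mean at most $(1-\eta)\log m$ and variance $Th^2/(\sigma'^2+h^2)\le2\log m$. By Chebyshev's inequality, $\mathbb P(\ell_J>m^{1-\eta/2})\le8/(\eta^2\log m)$.

The average $m^{-1}\sum_i\ell_i$ is the likelihood ratio of the mixture. Under the mixture it is therefore below $m^{-\eta/4}$ with probability at most $m^{-\eta/4}$. Outside these two events $\pi_J\le m^{-\eta/4}$, which proves (15).

### C.2 Proof of Proposition 4

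It suffices to obtain each term separately.

**Step 1: $\delta_T$.** Take $b=0$, a fixed $g\in\mathcal H$, and $\sigma'=\sigma/\|g\|_\infty$. Then (14) gives $\mathcal R_0\ge c\delta_T$ for large $T$. Small $T$ are covered because the minimax risk is non-increasing in $T$.

**Step 2: $\psi$.** Take $\theta=0$, a fixed $g\in\mathcal H_\beta$, $\sigma'=\sigma/\|g\|_\infty$ and $\eta=1/2$. Choose $m_0$ so that the bracket in (15) is at least $1/2$ for $m\ge m_0$. If $p<m_0$, then $\psi\lesssim\delta_T$ and Step 1 suffices. Otherwise put
$$k=\min\big\{s,\lfloor p/m_0\rfloor,\lceil\sqrt{T/L}\,\rceil\big\},\qquad h=\min\big\{R_1/k,\ \sigma'\sqrt{\log(m)/T}\big\}.$$
Then $\mathcal R_0\gtrsim\min\{1/k,\ k\log(m)/T\}$, and $1/k\gtrsim\psi$. If $k$ equals one of its first two entries, then $k\log m\gtrsim s\log(ep/s)$. If it equals the third, then $m\gtrsim p/\sqrt T$, so $\log m\gtrsim L$ and $k\log m\gtrsim\sqrt{TL}$. In every case $\mathcal R_0\gtrsim\psi$.

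**Step 3: functions that vanish on a grid.** Given $n$ points and a fixed interval $I$, divide $I$ into $2n$ equal cells. At least $n$ cells contain no grid point in their interior. On each such cell place a rescaled smooth non-negative bump of height $cn^{-\alpha}$, and call the sum $\phi$.

For integers $i\ge0$ we have $\|\phi\|_{W^i}\le C_icn^{i-\alpha}$. By interpolation, $\|\phi\|_{W^\alpha}\le Cc$. Moreover $\phi$ vanishes on the grid and $\|\phi\|\ge\int\phi\gtrsim n^{-\alpha}$.

**Step 4: $n_1$.** Choose $I$ so that $e_1$ has constant sign and is bounded away from zero on $I$. Build $\phi$ for the covariate grid with $\alpha=\alpha_1$. For small $c$ and a fixed $g\in\mathcal H$, take
$$X=G_1\phi+c\sum_{k\ge2}k^{-r}G_kx_k,\qquad A^*_\pm=\pm c\,g\otimes e_1,\qquad\beta^*=0 .$$
Eigenvalue interlacing under a rank-one perturbation shows that this design belongs to the subclass defining $\mathcal R_0$.

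The regression curves are $\pm c\,G_1g\int e_1\phi$. The observed values of $X$ do not involve $G_1$, so both signs give the same distribution of the data. For any estimate, the two excess risks sum to at least $2c^2(\int e_1\phi)^2\gtrsim n_1^{-2\alpha_1}$.

**Step 5: $n_2$.** Use the design (13), and build $\phi$ for the response grid with $\alpha=\alpha_2$. If $\mathcal H=W^{\alpha_2}$, compare $A^*=\pm\phi\otimes e_1$. If $\mathcal H_\beta=W^{\alpha_2}$, compare $\beta_1^*=\pm\phi$. The data do not depend on the sign, so $\mathcal R_0\gtrsim\|\phi\|^2\gtrsim n_2^{-2\alpha_2}$. ∎

### C.3 Proof of the lower bound in Theorem 6

Use the common leading eigenfunction $g$, so that $\|g\|^{-2}_{\mathcal H}=\mu$ and $R_1=\sqrt\nu\,C_\beta$. Put $\sigma'=\sigma/\max\{1,\|g\|_n\}$. Then Assumption 2(a) holds, and $\sigma'\to\sigma$.

Along a subsequence with $s=o(T^{1/(2r+1)})$ and $p=O(s)$, we have $\psi_0=o(P_T)$, and (14) suffices. We may therefore assume that $p/(s\wedge\sqrt T)\to\infty$.

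Use the product of the two priors, with
$$k_1=\frac{R_1}{\sigma\sqrt{2L/T}},\qquad k=s\wedge\lfloor k_1\rfloor,\qquad h=\min\Big\{\frac{R_1}k,\ \sigma'\sqrt{\frac{2(1-\eta)\log m}T}\Big\}.$$
Here $k_1\to\infty$ and $k\lesssim s\wedge\sqrt T$, so $m\to\infty$. We have
$$kh^2=\min\big\{R_1^2/k,\ 2(1-\eta)\sigma'^2k\log(m)/T\big\}.$$
The first entry is at least $R_1^2/k_1=\psi_1$. If $k=s$, the second is $(1-\eta+o(1))\psi_0$. If $k=\lfloor k_1\rfloor$, then $m\gtrsim p/\sqrt T$ and $\log m\ge(1-o(1))L$, so the second is at least $(1-\eta-o(1))\psi_1$.

Adding (14) and (15) gives $\mathcal R_0\ge(1-\eta-o(1))(P_T+\min\{\psi_0,\psi_1\})$. Finally let $\eta\to0$. ∎

### C.4 Proof of Proposition 5

Put $k=s\wedge\lfloor1/\lambda\rfloor$, $\gamma'=\max\{\gamma,k\lambda\}\le1$ and $v=k\lambda^2/\gamma'$. Then
$$\tfrac12\min\{s\lambda^2/\gamma,\lambda\}\le v\le1 .$$
Fix $g\in\mathcal H\cap\mathcal H_\beta$ with $\|g\|=1$. We may assume that $v\ge C'\zeta$ for a large constant $C'$, since the claim is otherwise trivial. Then $n_2$ is large and $1/2\le\|g\|_n\le2$.

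Let $Z\sim N(0,I_p)$, and use the design (13) with
$$G_1=\sqrt{(1-\gamma')/k}\,\sum_{l\le k}Z_l+\sqrt{\gamma'}\,G_0,$$
where $G_0,G_2,G_3,\dots$ are independent standard normals, independent of $Z$. Conditioning on the $G_i$, $i\ge1$, shows that (3) holds with $\gamma'$. The error we exhibit is shrinkage bias, so we take $\epsilon=0$, which Assumption 2 allows.

Let $A^*=0$. Let $\beta^*_l=C_\beta g/(k\|g\|_{\mathcal H_\beta})$ for $l\le k$, and $\beta^*_l=0$ otherwise. With $h=c_1\lambda/\gamma'\le c_1/k$, define the competitor
$$A'=h\sqrt{k(1-\gamma')/\xi_1^\circ}\ g\otimes e_1,\qquad\beta'_l=\beta_l^*-hg\,\mathbf 1\{l\le k\}.$$
It is feasible for small $c_1$. Its prediction error at $u$ has variance $kh^2\gamma'g(u)^2$, and its penalty is smaller than that of $\beta^*$ by $\lambda kh\|g\|_n$.

Take expectations in $\mathcal L_\lambda(\hat A,\hat\beta)\le\mathcal L_\lambda(A',\beta')$ and discard the squared loss on the left. For $c_1$ small and $C'$ large,
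$$\lambda\,\mathbb E\sum_{l\le k}\|\hat\beta_l-\beta_l^*\|_n\ge\lambda kh\|g\|_n-2kh^2\gamma'\|g\|_n^2-C\zeta\ge cv .$$
By (3) with $\gamma'$, the left side is at most $(v\,\mathbb E\,\mathcal E_n)^{1/2}$. Hence $\mathbb E\,\mathcal E_n\ge c^2v$, and (5) completes the proof. ∎

## D. Additional technical results

### D.1 Proof of Lemma 7

Rescale so that $\sigma_1=1$. Rotate so that $I-B=\operatorname{diag}(c_1,\dots,c_N)$ with
$$1\ge c_1\ge\dots\ge c_N>0 .$$
Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. For $m\in\mathcal D$, put
$$z_{mk}=\sqrt{c_k}\,(y_k-m_k),\qquad\pi_{mk}=\frac{\prod_{i<k}\varphi(z_{mi})}{\sum_{m'\in\mathcal D}\prod_{i<k}\varphi(z_{m'i})} .$$
The estimator is
$$\hat\theta_k=y_k-\sqrt{c_k}\,H_k,\qquad H_k=\Phi^{-1}\Big(\sum_{m}\pi_{mk}\Phi(z_{mk})\Big).$$

The weights $\pi_{mk}$ do not depend on $y_k$. Hence $\partial H_k/\partial y_k=\sqrt{c_k}\,\rho_k$, where
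$$\rho_k=\frac{\sum_m\pi_{mk}\varphi(z_{mk})}{\varphi(H_k)} .$$
The function $\varphi\circ\Phi^{-1}$ is concave, so Jensen's inequality gives $0<\rho_k\le1$. This is an elementary case of the gradient bound of Bakry and Ledoux (1996). Also $|H_k|\le\max_m|z_{mk}|$. Gaussian integration by parts is therefore valid, and gives
$$\mathbb E\|\hat\theta-\theta\|_2^2=N\sigma_0^2+\mathbb E\sum_kc_k(H_k^2-2\sigma_0^2\rho_k).$$

Fix $m\in\mathcal D$. The estimator $m+B(y-m)$ has coordinates $y_k-\sqrt{c_k}z_{mk}$. Its risk is
$$\|(I-B)(\theta-m)\|_2^2+\sigma_0^2\operatorname{tr}B^2=N\sigma_0^2+\mathbb E\sum_kc_k(z_{mk}^2-2\sigma_0^2).$$
Since $\sigma_0\le1$ and $\rho_k\le1$, we have $\sigma_0^2(1-\rho_k)\le-\log\rho_k$. The difference between the two risks is thus at most the expectation of
$$\sum_kc_k\big(H_k^2-z_{mk}^2-2\log\rho_k\big)=2\sum_kc_k\log\frac{\varphi(z_{mk})}{\sum_{m'}\pi_{m'k}\varphi(z_{m'k})}=2\sum_kc_k\log\frac{\pi_{m,k+1}}{\pi_{mk}} .$$
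Put $c_{N+1}=0$ and recall that $\pi_{m1}=1/|\mathcal D|$. Summation by parts and the ordering of the $c_k$ show that the last expression equals
$$2\sum_k(c_k-c_{k+1})\log\big(|\mathcal D|\,\pi_{m,k+1}\big)\le2c_1\log|\mathcal D|\le2\log|\mathcal D| .\qquad∎$$

### D.2 Proof of Lemma 1

Put $a=\alpha\wedge1$. On a cell $I$ of length $w$, the rescaled Morrey inequality bounds the oscillation of $f$ by $Cw^{a-1/2}|f|_{a,I}$. Here $|f|_{a,I}$ is the Slobodeckij seminorm, or $\|f'\|_{L^2(I)}$ if $a=1$. The squared seminorms of the cells sum to at most $C\|f\|^2_{W^a}$. Hence $\|f-\bar f\|\le Cn^{-a}\|f\|_{W^a}$.

If $\alpha>1$, we also have the interpolation inequality $\|f\|_{W^1}\le C\|f\|^{1-1/\alpha}\|f\|_{W^\alpha}^{1/\alpha}$. With Young's inequality it follows that, for every $\alpha>1/2$ and $\eta'>0$,
$$\big|\|f\|-\|f\|_n\big|\le\|f-\bar f\|\le\eta'\|f\|+C_{\eta'}n^{-\alpha}\|f\|_{W^\alpha}.$$
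Rearranging and squaring, with $\eta'$ small in terms of $\eta$, gives both inequalities. ∎

### D.3 Proof of (6)

The function $\ell(z)=z\log(ep/z)$ increases on $(0,p]$. The first inequality in (6) follows from $\log(2p)\le\ell(1)\le\ell(s)$ and $\log(2p)\le L+\log(2\sqrt T)$.

Since $s\lambda_0^2\gtrsim\ell(s)/T$ and $\lambda_0^2\gtrsim L/T$, we have $\psi\lesssim\min\{s\lambda_0^2,\lambda_0,1\}$. For the converse we compare this minimum with the two non-constant entries of $\psi$.

If $s\le\sqrt T$, then $s\lambda_0^2\asymp\ell(s)/T$. If $s>\sqrt T$, then $\lambda_0\lesssim\ell(\sqrt T)/T\le\ell(s)/T$.

Next put $k=\sqrt{T/L}$, so that $\log(ep/k)\le3L$. If $s\ge k$, then $\lambda_0\lesssim\sqrt{L/T}$. If $s<k$, then $\ell(s)\le3Ls+s\log(k/s)\le4\sqrt{TL}$, and so $s\lambda_0^2\lesssim\sqrt{L/T}$. ∎
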